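\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{center}
{\LARGE Coherent Response beyond the Limits of\\[1mm]
Stochastic Resonance in a Chaotic Neural Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a chaotic neural network can outperform the noisy Hopfield network by an unbounded factor in following a weak train of stored patterns. For every signal strength $s>0$, the chaotic network with a steep output function attains an overlap arbitrarily close to $1$, in an explicit window of the refractory parameter, if each pattern lasts a time of order $\ln(1/s)$. For the Hopfield network at low load, we determine the best overlap that Gaussian noise of any intensity can produce; it behaves as $(48s/\pi)^{1/3}$. With independent white noise of any distribution, each pattern must last a time of order at least $1/s$. For generic couplings the window contains a point at which the topological entropy near a memory jumps from $0$ to at least $\ln2$ in the steep limit.
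\end{abstract}

\section{Introduction}

Noise of a suitable intensity can make a multistable system follow a signal that is too weak to move it unaided. This is stochastic resonance (SR)~\cite{sr}. In an associative memory, noise lets the network leave one stored pattern for the one being presented~\cite{kn}. For two patterns, de la Casa et al.~\cite{casa} described the effect by a two-state approximation with activated transitions, and found that it fades in large networks.

A similar enhancement without noise is called chaotic resonance; see~\cite{review} for a review. Nishimura, Katada and Aihara~\cite{nka} observed it in the chaotic neural network (CNN) of~\cite{att}. In their simulations of $156$ neurons, coherence was almost perfect on a plateau of the refractory parameter, and at $s=0.5$ it exceeded that of the stochastic Hopfield network (SNN). The plateau shrank toward the onset of chaos as the signal weakened. They suggested that refractoriness flattens the wells and that the signal stabilizes the chaos, and left an analytical explanation open.

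Several related results are known. Mean-field calculations show that adaptation destabilizes memories~\cite{hu,roach} and that fast synaptic fluctuations increase sensitivity to stimuli~\cite{cortes}. In continuous attractor networks, perturbation theory gives a maximal tracking speed proportional to the stimulus, and synaptic depression speeds up tracking~\cite{fung}. Conditions for switching have been derived for inputs that modulate the synapses~\cite{bett}. Chaos has been proved in networks of chaotic neurons by means of snap-back repellers~\cite{ca}. To our knowledge, no earlier work proves the plateau, links it to an onset of chaos, or bounds what optimally chosen noise can achieve in the same network.

In this paper we do these three things. The modest advantage seen in~\cite{nka} becomes, for weak signals, an unbounded advantage in overlap and an exponential advantage in speed.

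\section{Models}

We use the signal-driven scheme of~\cite{nka} with zero thresholds. There are $N$ neurons with couplings $W=(w_{ij})$, $w_{ii}=0$, and
\begin{equation}\label{dyn}
X_i(t+1)=f\bigl(h_i(t)+s\sigma_i(t)\bigr),\qquad f(y)=\tanh(y/2\varepsilon),
\end{equation}
where $\sigma(t)\in\{\pm1\}^N$ is the presented pattern. In CNN, $h=\eta+\zeta$ with
\begin{equation}
\eta(t)=\sum_{d\ge0}k_f^d\,WX(t-d),\qquad
\zeta(t)=-\alpha\sum_{d\ge0}k_r^d\,X(t-d).
\end{equation}
We assume $\alpha>0$ and $0\le k_f<k_r<1$. The past outputs $X(t)\in[-1,1]^N$, $t\le0$, form the initial condition, and the state $(\eta,\zeta)$ evolves by a smooth map. In SNN,
\begin{equation}
h(t)=WX(t)+F(t),
\end{equation}
where the $F_i(t)$ are independent over $i$ and $t$.

Write $\ip{x}{y}=N^{-1}\sum_ix_iy_i$. The associated vector and operator norms are $\|\cdot\|$, and $\|W\|_\infty=\max_i\sum_j|w_{ij}|$. Put
\[
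g=\frac1{1-k_f},\qquad a=\frac{\alpha}{1-k_r},\qquad \Lambda=g\|W\|_\infty+a,
\]
\[
\varphi(y)=1-f(y)=\frac{2}{1+e^{y/\varepsilon}}\le2e^{-y/\varepsilon}.
\]
Changing all past outputs of CNN by at most $\delta$ changes each $h_i$ by at most $\Lambda\delta$.

The stored patterns $\xi^1,\dots,\xi^p\in\{\pm1\}^N$ have stabilities $\gamma_i^\mu=\xi_i^\mu(W\xi^\mu)_i$. Our main example is the pseudo-inverse rule without self-coupling~\cite{do}. Let $P$ be the orthogonal projection on the span of the patterns, suppose that all $P_{ii}<1$, and define $W_0$ and $\beta$ by
\begin{equation}
w_{ij}=\frac{P_{ij}}{1-P_{ii}}\quad(j\ne i),\qquad
\beta=\max_i\frac{P_{ii}}{1-P_{ii}} .
\end{equation}
Then $W_0-P=-\mathrm{diag}\bigl(P_{ii}/(1-P_{ii})\bigr)(I-P)$. From this and $P^2=P$,
\begin{equation}\label{w0}
\gamma_i^\mu=1,\qquad \|W_0-P\|\le\beta,\qquad |w_{ij}|\le\beta,\qquad
\sum_jw_{ij}^2\le\beta .
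\end{equation}

For independent uniformly random patterns with $p/N$ bounded away from $1$, we have $\beta=O(p/N)$, and hence $\|W_0\|_\infty=O(\sqrt p)$, with probability tending to $1$. Indeed, the Sherman--Morrison formula gives $P_{ii}/(1-P_{ii})\le p/s_i^2$, where $s_i$ is the least singular value of the $N\times p$ pattern matrix with row $i$ removed. This value is at least a constant times $\sqrt N$, except with exponentially small probability~\cite{rv}.

A \emph{train of duration $T$} is a signal equal to some stored pattern on each block $jT\le t<(j+1)T$. Over a horizon $H$, always a multiple of $T$, the discrimination efficiency is
\begin{equation}
n=\frac1H\sum_{t=0}^{H-1}\ip{\sigma(t)}{X(t+1)} .
\end{equation}
The definition in~\cite{nka} has $X(t)$ in place of $X(t+1)$. By telescoping in each block, the two differ by at most $2/T$.

\section{Analysis and Results}

We begin with the response of CNN to stored patterns.

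\begin{theorem}[plateau]\label{plateau}
Let $W$ and the patterns be arbitrary. Suppose that $b:=\max_{i,\mu}|g\gamma_i^\mu-a|<s$. Put $\kappa=(s-b)/3$, and assume
\begin{equation}\label{cond}
(4a+2b)k_r^T\le\kappa,\qquad 2\Lambda e^{-\kappa/\varepsilon}\le\kappa .
\end{equation}
Let the past outputs lie coordinatewise within $\kappa/\Lambda$ of one stored pattern, or of $0$. Then, for every train of duration $T$,
\[
|X_i(t+1)-\sigma_i(t)|\le2e^{-\kappa/\varepsilon}
\qquad\text{for all $i$ and all $t\ge0$.}
\]
In particular $n\ge1-2e^{-\kappa/\varepsilon}$.
\end{theorem}

\begin{proof}
Let $\hat X(t)=\sigma(t-1)$ for $t\ge1$, and let $\hat X(t)$ be the initial pattern, or $0$, for $t\le0$. Assume inductively that $X$ is within $\kappa/\Lambda$ of $\hat X$ up to time $t=jT+l$, where $0\le l<T$. Replacing $X$ by $\hat X$ changes $h_i(t)$ by at most $\kappa$.

Let $\xi^\nu$ be the current pattern and $\xi^\mu$ the preceding one. Then $\hat X(t-d)$ is $\xi^\nu$ for $d<l$ and $\xi^\mu$ for $l\le d<l+T$. Replace all older outputs by $\xi^\mu$ too. Since $g$ times any stability has modulus at most $a+b$, this changes $h_i(t)$ by at most $2(2a+b)k_r^T\le\kappa$. With $\chi=\xi_i^\nu\xi_i^\mu$, the resulting potential $\hat h_i$ satisfies
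\begin{equation}\label{identity}
\xi_i^\nu\hat h_i=(1-k_f^l)(g\gamma_i^\nu-a)+\chi k_f^l(g\gamma_i^\mu-a)
+(1-\chi)\,a\,(k_r^l-k_f^l).
\end{equation}
In the first block after a start from $0$, this holds with $\chi=0$. The first two terms sum to at least $-b$, and the third is nonnegative. Thus $\sigma_i(h_i+s\sigma_i)\ge s-b-2\kappa=\kappa$ at time $t$. The error at time $t+1$ is therefore at most $\varphi(\kappa)\le2e^{-\kappa/\varepsilon}\le\kappa/\Lambda$, which closes the induction.
\end{proof}

For $W_0$, and so at every load below one, the condition $b<s$ reads
\begin{equation}\label{window}
|\alpha-\alpha_*|<s(1-k_r),\qquad \alpha_*=\frac{1-k_r}{1-k_f}.
\end{equation}
At $\alpha=\alpha_*$, a duration $T=O(\ln(1/s))$ satisfies (\ref{cond}).

For the values $k_f=0.1$, $k_r=0.7$, $s=0.5$ of~\cite{nka}, the window is $11/60<\alpha<29/60$, about $0.18$ to $0.48$. That study used a learning rule that does not equalize the stabilities, so the comparison is only indicative. It reported an onset near $0.2$, good following at $0.375$, controllability at $58/128$ and loss of control at $96/128$, all consistent with (\ref{window}).

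Both ends of (\ref{window}) are sharp. Below the window, $\kappa'=(g-a-s)/2$ is positive. If the past is within $\kappa'/\Lambda$ of $\xi^\mu$, then $\xi_i^\mu(h_i+s\sigma_i)\ge\kappa'$. For small $\varepsilon$, induction keeps the network there forever, whatever the signal. The next inequality treats the upper end, and also non-stored patterns.

\begin{proposition}\label{loss}
Present any $\sigma\in\{\pm1\}^N$ to CNN for $T$ steps, from any initial condition, and let $n$ be the efficiency over these steps. Put $\lambda=\ip{\sigma}{W\sigma}$, $\rho=\|W^{\top}\sigma-\lambda\sigma\|$ and $q=(1-n)/2$. Then
\[
(a-g\lambda)n\le s+\varepsilon+g\rho\sqrt{1-n^2}+g\|W\|\sqrt q+aq+C/T,
\]
where $C=2g^2\|W\|+2a/(1-k_r)$.
\end{proposition}

\begin{proof}
Let $y_i(t)=\sigma_ih_i(t)+s$, with mean $\bar y$ over $i$ and $t$, and let $\bar X$ be the time average of $X(t+1)$. The time average of $X(t-d)$ is within $2(d+1)/T$ of $\bar X$. Since $W^\top\sigma-\lambda\sigma$ is orthogonal to $\sigma$,
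\[
\bar y\le s+\ip{\sigma}{(gW-a)\bar X}+C/T
\le s-(a-g\lambda)n+g\rho\sqrt{1-n^2}+C/T .
\]
The numbers $v=\varphi(y)/2\in[0,1]$ have mean $q$. They satisfy $y(1-v)\ge-\varepsilon$ and $yv\ge-(|\eta_i|+a)v$. As $\|\eta\|\le g\|W\|$, the Cauchy--Schwarz inequality gives $\bar y\ge-\varepsilon-g\|W\|\sqrt q-aq$.
\end{proof}

Take $W=W_0$. A stored pattern has $\lambda=1$. Above the window $a-g>s$, so $n$ stays bounded away from $1$ as $\varepsilon\to0$ and $T\to\infty$. An independent random $\sigma$ has $\E(\lambda^2+\rho^2)\le\beta$ by (\ref{w0}). At $\alpha_*$, as $s,\varepsilon,\beta,1/T\to0$, the inequality becomes $n\le\sqrt q+q$, which forces $n<0.63$. The network thus distinguishes stored from non-stored patterns even for very weak signals.

\medskip
We turn to SNN, first with Gaussian noise of standard deviation $D>0$ as in~\cite{nka}. Let $\Phi_D(y)=\mathrm{erf}\bigl(y/(\sqrt2D)\bigr)$. For $0<s<1$ define $z_s$, $D_s$ and $y_s$ by
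\begin{equation}\label{spin}
s=\sqrt{\frac2\pi}\int_0^{z_s}z^2e^{-z^2/2}\,dz,\qquad
D_s=\sqrt{\frac2\pi}\,e^{-z_s^2/2},\qquad y_s=D_sz_s .
\end{equation}
Then $\Phi_{D_s}'(y_s)=1$ and $\Phi_{D_s}(y_s)-y_s=s$. So $\max_{y\ge0}(\Phi_D(y)-y)$ exceeds $s$ for $D<D_s$ and is less than $s$ for $D>D_s$. Let $Y(D,s)$ be the unique positive root of $Y-\Phi_D(Y)=s$. It is continuous, and decreasing in $D$. Set
\begin{equation}
n_G(s)=Y(D_s,s)-s<1 .
\end{equation}
As $s\to0$, (\ref{spin}) gives $s\sim\sqrt{2/\pi}\,z_s^3/3$. With $Y=xy_s$, the equation for $Y$ tends after division by $z_s^3$ to $x^3-3x=2$, whose positive root is $2$. Hence
\begin{equation}
n_G(s)\sim(48s/\pi)^{1/3}.
\end{equation}
The exponent is the familiar one of the mean-field critical isotherm. The next theorem shows that no intensity and no ordering of the patterns does better.

\begin{theorem}[optimal Gaussian noise]\label{gauss}
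Fix $p\ge2$, $0<s<1$ and $\omega>0$. There are positive constants $\Delta_0,c_0,N_0,T_0$ with the following property. Suppose that each $\tau\in\{\pm1\}^p$ occurs among the vectors $(\xi_i^1,\dots,\xi_i^p)$ with frequency within $\Delta_0$ of $2^{-p}$, and that
\[
N\ge N_0,\quad \|W-P\|\le\Delta_0,\quad \varepsilon\le\Delta_0,\quad
X(0)=\xi^1,\quad T_0\le H\le e^{c_0N}.
\]
\begin{enumerate}
\item[(i)] For every $D>0$ and every train, $n\le n_G(s)+\pi_1+\omega$ with probability at least $1-e^{-c_0N}$. Here $\pi_1$ is the fraction of time during which the initial pattern $\xi^1$ is presented.
\item[(ii)] There is a $D$ such that, for every train with $T\ge T_0$, $n\ge n_G(s)-\omega$ with probability at least $1-e^{-c_0N}$.
\end{enumerate}
\end{theorem}

Random patterns and $W_0$ meet the hypotheses with probability tending to $1$. The term $\pi_1$ is the score of a network that never moves; it has mean $1/p$ for a uniformly random train.

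\begin{proof}
Write $\Phi=\Phi_D$ and $m_\mu(t)=\ip{\xi^\mu}{X(t)}$. Let $c(t)=m(t)+se_\nu$ when $\sigma(t)=\xi^\nu$, where $e_\nu$ is a coordinate vector. Define $G(c)=\E[\tau\,\Phi(\tau\cdot c)]$ with $\tau$ uniform on $\{\pm1\}^p$. Fix a small $\delta>0$, to be chosen before $\Delta_0$, and put $s'=s+\delta<1$.

\emph{Step 1: reduction to $G$.} Suppose that at time $t$
\begin{equation}\label{proviso}
D\ge D_{s'}\quad\text{or}\quad\min_\tau|\tau\cdot c(t)|\ge y_{s'} .
\end{equation}
The Gram matrix of the patterns is $I+O(\Delta_0)$. Hence $y=WX(t)+s\sigma(t)$ is within $O(\Delta_0)$ in norm of $\sum_\mu c_\mu\xi^\mu$. The conditional mean of $X_i(t+1)$ is $\E\Phi(y_i+\varepsilon\ell)$ with $\ell$ standard logistic, because $f(x)=\E\,\mathrm{sgn}(x+\varepsilon\ell)$.

Under (\ref{proviso}), $|\Phi(x)-\Phi(\tau\cdot c)|\le K|x-\tau\cdot c|$ for all $x$, with $K$ independent of $D$. In the second case this follows from $|\Phi|\le1$ and $\Phi'(x)\le1/|x|$. So the conditional mean of $m(t+1)$ is $G(c(t))+O(\Delta_0)$. By Hoeffding's inequality, for small $\Delta_0$ and $c_0$, the estimate
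\begin{equation}\label{pseudo}
|m(t+1)-G(c(t))|_1\le\delta
\end{equation}
fails with conditional probability at most $2pe^{-3c_0N}$. By a union bound we may assume (\ref{pseudo}) at every $t<H$ at which (\ref{proviso}) holds. We may also assume $|m(0)-e_1|_1\le\delta$.

\emph{Step 2: two inequalities for $G$.} With $R=\sum_{\nu\ne\mu}\tau_\nu c_\nu$,
\begin{equation}\label{gmu}
G_\mu(c)=\tfrac12\E\bigl[\Phi(R+c_\mu)-\Phi(R-c_\mu)\bigr].
\end{equation}
This has the sign of $c_\mu$. Among intervals of a given length, the centred one has the largest Gaussian measure. Therefore
\begin{equation}\label{up}
|G_\mu(c)|\le\Phi(|c_\mu|).
\end{equation}
Next let $Q(c)=c_1-\sum_{\mu>1}|c_\mu|$. We claim that
\begin{equation}\label{cone}
Q(c)\ge0\quad\Longrightarrow\quad Q(G(c))\ge\Phi(Q(c)).
\end{equation}
By symmetry we may take all $c_\mu\ge0$ and condition on $\tau_1=1$. With $B=\{\mu>1:\tau_\mu=1\}$, we have $\tau\cdot c=Q(c)+\sum_{\mu\in B}2c_\mu$. Concavity of $\Phi$ on $[0,\infty)$ gives
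\[
\Phi(\tau\cdot c)-\Phi(Q(c))\ge
\sum_{\mu\in B}\bigl[\Phi(\tau\cdot c)-\Phi(\tau\cdot c-2c_\mu)\bigr].
\]
Taking expectations and using (\ref{gmu}) yields $G_1-\Phi(Q(c))\ge\sum_{\mu>1}G_\mu$, which is (\ref{cone}).

\emph{Step 3: weak noise traps the network.} Let $D<D_{s'}$, and let $y_-$ be the largest root of $\Phi(y)-y=s'$. Then $y_->y_{s'}$ and $\Phi'(y_-)\le1$. We show that
\begin{equation}\label{trap}
Q(m(t))\ge y_-+s\qquad(0\le t\le H).
\end{equation}
Initially $Q(m(0))\ge1-\delta\ge\Phi(y_-)-\delta=y_-+s$. If (\ref{trap}) holds at $t$, then $Q(c(t))\ge y_-$, so (\ref{proviso}) holds. Now (\ref{pseudo}) and (\ref{cone}) give (\ref{trap}) at $t+1$. In particular, for every $D$, (\ref{pseudo}) holds at all $t<H$.

\emph{Step 4: proof of (i).} Put $Y=Y(D,s')$ and $Y_*=Y(D_{s'},s')$. By (\ref{up}), $b(t)=\max_\mu|m_\mu(t)|+s$ satisfies $b(t+1)\le\Phi(b(t))+s'$. Concavity gives $\Phi'(Y)\le\Phi(Y)/Y\le1/(1+s)$, and $b(0)-Y\le1$. Hence
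\begin{equation}\label{maxm}
\max_\mu|m_\mu(t)|\le Y-s+(1+s)^{-t}.
\end{equation}
If $D\ge D_{s'}$, then $Y\le Y_*$. If $D<D_{s'}$, consider the increasing function $J(x)=\int_0^x\bigl(1-e^{-v^2/(2D_{s'}^2)}\bigr)dv$. For $v\ge0$,
\[
\Phi'(y_-+v)\le e^{-v^2/(2D_{s'}^2)}\le\Phi_{D_{s'}}'(v).
\]
It follows that
\[
J(Y-y_-)\le\int_{y_-}^{Y}(1-\Phi')=2s'
=\int_{y_{s'}}^{Y_*}(1-\Phi_{D_{s'}}')\le J(Y_*),
\]
so $Y-y_-\le Y_*$. In this case we combine $|m_\mu|\le m_1-Q(m)$, for $\mu>1$, with (\ref{trap}) and (\ref{maxm}). In both cases
\[
|m_\mu(t)|\le Y_*-s+(1+s)^{-t}\qquad(\mu>1).
\]
Averaging gives $n\le\pi_1+n_G(s')+\delta+1/(sH)$. This proves (i) for small $\delta$ and large $T_0$.

\emph{Step 5: proof of (ii).} Choose $D>D_s$ with $M=Y(D,s)-s\ge n_G(s)-\omega/3$. The bounded increasing map $x\mapsto\Phi(x+s)$ has $M$ as its only real fixed point, so all its orbits converge to $M$. If $c$ is supported on two indices $\mu\ne\nu$, then so is $G(c)$, and $G_\nu\pm G_\mu=\Phi(c_\nu\pm c_\mu)$. (This standard two-pattern decoupling is also used in~\cite{casa}.) Hence $m\mapsto G(m+se_\nu)$ attracts $e_1$ and every $Me_\mu$ to $Me_\nu$. Its Jacobian there is $\Phi'(M+s)I$, a contraction.

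The basin of $Me_\nu$ is therefore open. Choose $\rho\le\omega/3$ so that, for every $\nu$, this basin contains the closed $\ell^1$-balls of radius $\rho$ about $e_1$ and all $Me_\mu$, and the map contracts the ball about $Me_\nu$. By compactness, some $t_1$ iterations bring all these balls within $\rho/2$ of $Me_\nu$. For small $\delta$, a sequence obeying (\ref{pseudo}) is then within $\rho$ of $Me_\nu$ from step $t_1$ to the end of the block. Induction over blocks gives $n\ge M-\rho-2t_1/T$, which proves (ii).
\end{proof}

Other noise distributions can flatten the wells better. Uniform noise on $[-1,1]$ makes $\Phi$ the identity on that interval, and $x\mapsto\Phi(x+s)$ then goes from $-1$ to $1$ in $\lceil2/s\rceil$ steps. The next theorem shows that no distribution improves this order of time. It holds for every $N$, every set of patterns and every initial state.

\begin{theorem}[speed limit for all white noise]\label{speed}
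In SNN, let the $F_i(t)$ have arbitrary laws, which may depend on $i$ but not on $t$. Let $f$ be any nondecreasing function with values in $[-1,1]$. Choose the pattern of each block independently and uniformly. Then, with $\bar\xi=p^{-1}\sum_\mu\xi^\mu$,
\[
\limsup_{H\to\infty}\E n\le\|\bar\xi\|
+2T\Bigl(s+\sqrt{p/N}+\sqrt{\|W-P\|}\Bigr).
\]
\end{theorem}

\begin{proof}
We apply a Lyapunov function of Marcus--Westervelt type~\cite{mw} to the conditional means. Let $\Psi_i(y)=\int_0^y\E f(v+F_i)\,dv$, a convex function, and $\Psi(y)=N^{-1}\sum_i\Psi_i(y_i)$. Put $y(t)=WX(t)+s\sigma(t)$, and let $x(t+1)$ be the mean of $X(t+1)$ given the past and the train. Then $x(t+1)$ is a subgradient of $\Psi$ at $y(t)$ with respect to $\ip{\cdot}{\cdot}$. The quantity
\[
V(t)=\ip{y(t-1)}{x(t)}-\Psi(y(t-1))-\tfrac12\|Px(t)\|^2
\]
is bounded. Write $\dot x=x(t+1)-x(t)$. Convexity gives $\Psi(y(t))\ge\Psi(y(t-1))+\ip{x(t)}{y(t)-y(t-1)}$, and hence
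\[
V(t+1)-V(t)+\tfrac12\|P\dot x\|^2\le\ip{y(t)-Px(t)}{\dot x}.
\]
Here $y-Px=s\sigma+P(X-x)+(W-P)X$, and the first two terms lie in the range of $P$. The coordinates of $X-x$ are conditionally independent and centred, with variance at most $1$. So $\E\|P(X-x)\|^2\le p/N$.

Let $v^2$ be the upper limit of the time averages of $\E\|P\dot x\|^2$. Summing over time and using Cauchy--Schwarz gives
\[
\tfrac12v^2\le\bigl(s+\sqrt{p/N}\bigr)v+2\|W-P\|.
\]
Therefore $v\le2\bigl(s+\sqrt{p/N}+\sqrt{\|W-P\|}\bigr)$.

The pattern $\sigma$ of a block starting at $t_0>0$ is independent of $x(t_0)$. Thus, for $1\le l\le T$,
\[
\E\ip{\sigma}{X(t_0+l)}=\E\ip{\sigma}{x(t_0+l)}
\le\|\bar\xi\|+\sum_{t=t_0}^{t_0+T-1}\E\|P\dot x(t)\| .
\]
Averaging over $l$ and over blocks gives $\limsup\E n\le\|\bar\xi\|+Tv$.
\end{proof}

We can now compare the two networks with the same couplings $W_0$, the same random train and the same small $\varepsilon$. For slow trains, many patterns and large $N$, the ratio of the efficiency of CNN to that of the best Gaussian SNN approaches $1/n_G(s)$, which diverges as $s\to0$. For fast trains, take $p=\lfloor s^2N\rfloor$ random patterns, so that $\beta=O(s^2)$ and $\|\bar\xi\|\to0$ as $N\to\infty$. Take $\alpha=\alpha_*$ and the least $T$ allowed by (\ref{cond}). Then the long-run efficiencies satisfy
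\begin{equation}
n_{\rm CNN}\ge1-2e^{-s/(3\varepsilon)},\qquad
\E n_{\rm SNN}\le O\bigl(s\ln(1/s)\bigr),
\end{equation}
the second bound being uniform over all noise laws.

\medskip
Finally we relate the plateau to the edge of chaos. Set $s=0$, fix a stored pattern $\xi$ with stabilities $\gamma_i$, and let $0<\delta\le1$. Consider the solutions of CNN, defined for all $t\in\mathbb Z$, with $|X_i(t)-\xi_i|\le\delta$ for all $i$ and $t$. Their states $(\eta,\zeta)$ form a compact invariant set $\Omega_\delta$. Write
\[
k=k_r,\qquad d_i=a-g\gamma_i,\qquad A=\{i:d_i>0\}.
\]
Thus $A$ consists of the neurons whose refractoriness exceeds their recurrent support.

\begin{theorem}[chaos near a memory]\label{chaos}
Let $L\ge2$ be an integer, and put $U_j=2d_j/(\alpha k^{L-1})$ for $j\in A$. Suppose that no $d_i$ vanishes, that all $U_j\le\delta$, and that
\begin{equation}\label{weak}
g\sum_{j\in A}|w_{ij}|U_j\le\tfrac18(1-k)|d_i|\qquad\text{for every }i.
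\end{equation}
Then for all sufficiently small $\varepsilon$, the topological entropy on $\Omega_\delta$ is at least $|A|(1-1/L)\ln2$.
\end{theorem}

\begin{proof}
We prescribe the times at which each neuron of $A$ touches its threshold, in the spirit of the anti-integrable limit~\cite{aa}. With $u_i=1-\xi_iX_i$, Eq.~(\ref{dyn}) becomes
\begin{equation}\label{ueq}
u_i(t+1)=\varphi\bigl(-d_i+R_i(t)-E_i(t)\bigr),
\end{equation}
where
\[
R_i(t)=\alpha\sum_{l\ge0}k^lu_i(t-l),\qquad
E_i(t)=\sum_j\xi_i\xi_jw_{ij}\sum_{l\ge0}k_f^lu_j(t-l).
\]
For each $i\in A$ choose any set $Z_i$ with $L\mathbb Z\subset Z_i\subset\mathbb Z$. Let $\mathcal B$ consist of the arrays $u$ with
\[
\frac{(1-k)d_i}{2\alpha}\le u_i(t+1)\le U_i\quad(i\in A,\ t\in Z_i),
\qquad 0\le u_i(t+1)\le\varepsilon\quad\text{otherwise}.
\]
This set is convex, and compact in the product topology. Put $\theta=(1-k)/6$. By (\ref{weak}), on $\mathcal B$ and for small $\varepsilon$,
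\[
|E_i(t)|\le\tfrac18(1-k)|d_i|+O(\varepsilon)\le\theta|d_i| .
\]
All error terms here and below are uniform in $u$, $t$ and the $Z_i$.

For $i\in A$ define
\[
R_i^*(t)=\begin{cases}
d_i+E_i(t)+\varphi^{-1}(u_i(t+1)),&t\in Z_i,\\[1mm]
\bigl(R_i^*(t+1)-\alpha u_i(t+1)\bigr)/k,&t\notin Z_i .
\end{cases}
\]
The second line is a backward recursion from the next element $t^+$ of $Z_i$. In the first line $\varphi^{-1}(u)=\varepsilon\ln(2/u-1)=O(\varepsilon)$. Hence $|R_i^*(t)-d_i|\le\theta d_i$ on $Z_i$, and $R_i^*(t)=k^{t-t^+}R_i^*(t^+)+O(\varepsilon)$ elsewhere. Define a continuous map $u\mapsto\hat u$ on $\mathcal B$ by
\[
\hat u_i(t+1)=\begin{cases}
\bigl(R_i^*(t+1)-kR_i^*(t)\bigr)/\alpha,&i\in A,\ t\in Z_i,\\
\varphi\bigl(-d_i+R_i^*(t)-E_i(t)\bigr),&i\in A,\ t\notin Z_i,\\
\varphi\bigl(-d_i+R_i(t)-E_i(t)\bigr),&i\notin A .
\end{cases}
\]
In the first case,
\[
(1-k-2\theta)d_i-O(\varepsilon)\le\alpha\hat u_i(t+1)
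\le(1+\theta)k^{1-L}d_i+O(\varepsilon),
\]
so $\hat u_i(t+1)$ lies in the required interval. In the second case the argument of $\varphi$ is at least $\bigl((1-\theta)/k-1-\theta\bigr)d_i-O(\varepsilon)$, and the coefficient of $d_i$ is at least $(1-k-2\theta)/k>0$. In the third case the argument is at least $(1-\theta)|d_i|$. In these two cases $\hat u_i(t+1)$ is exponentially small, and so at most $\varepsilon$.

Thus $\mathcal B$ is mapped into itself, and the Schauder--Tychonoff theorem gives a fixed point. At this point $R_i^*(t+1)=kR_i^*(t)+\alpha u_i(t+1)$ for all $t$. Since $R_i^*$ is bounded, $R_i^*=R_i$. Eq.~(\ref{ueq}) now holds on $Z_i$ by the definition of $R_i^*$, and elsewhere by that of $\hat u$. We have obtained an orbit in $\Omega_\delta$.

Whether $t\in Z_i$ can be read from $X_i(t+1)$ with a fixed gap, and $X_i(t+1)$ is a Lipschitz function of the state at time $t$. Different choices of the $Z_i$ on $[0,jL)$ therefore give orbit segments separated at a scale independent of $j$. There are $2^{|A|(L-1)j}$ such choices, which proves the bound.
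\end{proof}

\begin{corollary}[edge of chaos]\label{edge}
Suppose that the least stability is positive and attained once, say $0<\gamma_1<\gamma_2\le\gamma_3\le\cdots$. Let $\|W\|_\infty\delta\le(\gamma_2-\gamma_1)/2$, and put $\alpha_c=\gamma_1(1-k_r)/(1-k_f)$. For each $\alpha<\alpha_c$ and all small $\varepsilon$, $\Omega_\delta$ is a single stable fixed point. In contrast,
\[
\liminf_{\alpha\downarrow\alpha_c}\ \liminf_{\varepsilon\downarrow0}\
h_{\rm top}(\Omega_\delta)\ge\ln2 .
\]
\end{corollary}

\begin{proof}
Just above $\alpha_c$ we have $A=\{1\}$ and $U_1\to0$, while the other $|d_i|$ stay away from $0$. As $w_{11}=0$, Theorem~\ref{chaos} applies for any fixed $L$.

Below $\alpha_c$, on an orbit in $\Omega_\delta$, the argument of $\varphi$ in (\ref{ueq}) is at least $g(\gamma_2-\gamma_1)/2$ for $i\ne1$. These $u_i$, and hence $E_1$, are exponentially small. The argument for $i=1$ is then at least $|d_1|/2$, so all $u_i(t)\le\varepsilon$. On the arrays with $0\le u\le\varepsilon$, Eq.~(\ref{ueq}) defines a self-map that is a contraction in the supremum norm, because $\varphi$ and $\varphi'$ are exponentially small there. Its unique fixed point is shift invariant, hence constant. The Jacobian of the network at this point tends to $\mathrm{diag}(k_fI,k_rI)$ as $\varepsilon\to0$, so the point is stable.
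\end{proof}

If the spread of all the stabilities is less than $s(1-k_f)$, then $b<s$ at $\alpha_c$. The plateau of Theorem~\ref{plateau} then contains $\alpha_c$ in its interior, and it lies within $s(1-k_r)$ of $\alpha_c$ because $b\ge|g\gamma_1-a|$. For $\delta\le\kappa/\Lambda$, every state of $\Omega_\delta$ is an admissible initial condition in that theorem. The signal therefore suppresses this chaos in one step.

The matrix $W_0$ has tied stabilities, but multiplying one row by $1-\chi$, with $\chi>0$ arbitrarily small, removes the tie and preserves the comparisons with SNN. The chaos can also be extensive. Multiply the rows in a set $A$ by $1-\chi$, and take $a=g(1-\chi/2)$ and $L=2$. All $|d_i|$ then equal $g\chi/2$, and by (\ref{w0}) condition (\ref{weak}) holds if $|A|\beta\le\alpha k(1-k)/(16g)$. For a fixed number of random patterns, this gives entropy at least proportional to $N$ inside the plateau.

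\section{Conclusion}

The chaotic neural network follows arbitrarily weak trains of stored patterns almost perfectly, in a window of refractoriness that is sharp for the pseudo-inverse rule. Gaussian noise is limited to an overlap asymptotic to $(48s/\pi)^{1/3}$ over exponentially long times, and every independent white noise needs a duration of order $1/s$ where refractoriness needs $\ln(1/s)$. The plateau surrounds the edge of chaos because both arise when refractoriness cancels the recurrent support of a memory. Chaos itself plays no part in the proof of coherence, which rests on the identity (\ref{identity}).

Some questions remain. Theorem~\ref{plateau} needs stabilities with spread below $2s(1-k_f)$, which we do not claim for the particular matrix simulated in~\cite{nka}, and it does not assert capture from every initial state. We have not shown that the chaotic set is an attractor. The bounds for SNN are informative at low load, whereas the result for CNN holds at every load below one.

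\end{document}
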